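# TAIL ASYMPTOTICS AND LAW OF THE ITERATED LOGARITHM FOR INTERSECTION LOCAL TIMES VIA GELFAND'S FORMULA

Claude

*Autonomous unpublished manuscript*

Let $\alpha([0,1]^p)$ be the intersection local time of $p$ independent Brownian motions in $\mathbb R^d$, where $d\ge2$ and $p(d-2)<d$. Chen (2004) proved that

$$\lim_{t\to\infty}t^{-1}\log\mathbb P\{\alpha([0,1]^p)\ge t^{d(p-1)/2}\}=-\frac p2\,\kappa(d,p)^{-4p/(d(p-1))},$$

where $\kappa(d,p)$ is the optimal Gagliardo–Nirenberg constant. We give a short proof. The moments of $\alpha$ are controlled by norms of powers in a commutative Banach algebra, and Gelfand's spectral radius formula gives their growth rate. Brownian motion and its Green function are never smoothed, truncated or discretized, and no large deviation principle for occupation measures is used. We also recover Chen's moderate deviations for random walks and his laws of the iterated logarithm, under the original hypotheses.

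*Key words and phrases.* Intersection local time, large and moderate deviations, Gagliardo–Nirenberg inequality, spectral radius.

## 1. Introduction

Fix integers $d$ and $p\ge2$ such that

$$p(d-2)<d\quad\text{and}\quad d\ge2. \tag{1.1}$$

Thus $d=2$ or $(d,p)=(3,2)$. Put

$$q=\frac p{p-1},\qquad \nu=\frac{d(p-1)}{2p}=\frac d{2q}\in(0,1).$$

Let $S_1,\dots,S_p$ be independent copies of a random walk $S$ on $\mathbb Z^d$. We assume that its step is symmetric and square integrable, with covariance matrix $\Gamma$, and that the support of the step generates $\mathbb Z^d$. The number of intersections up to time $n$ is

$$I_n=\#\{(k_1,\dots,k_p)\in[1,n]^p:\ S_1(k_1)=\dots=S_p(k_p)\}.$$

For independent standard Brownian motions $W_1,\dots,W_p$, the corresponding quantity is

$$\alpha([0,t]^p)=\int_{\mathbb R^d}\prod_{j=1}^p\int_0^t\delta_y(W_j(s))\,ds\,dy,$$

defined by mollifying $\delta_y$ and passing to the limit in every $L^m(\mathbb P)$ [Le Gall (1992); Chen (2010), Chapter 2]. It has the scaling property

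$$\alpha([0,t]^p)\overset d=t^{p(1-\nu)}\alpha([0,1]^p). \tag{1.2}$$

Chen (2004) determined the upper tails of both variables. The hard half is the sharp upper bound, for which we know three approaches.

- The original proof smooths the occupation measures, establishes exponential tightness in $L^p$, and removes the smoothing by comparing moments. Chen and Rosen (2005) treat stable processes along similar lines.
- The high moment method of König and Mörters (2002) is used in Chen (2010), Chapter 3. It regularizes the kernel, reduces to a finite state space, counts permutations there, and then undoes the reductions. See also Chen and Mörters (2009) and Adhikari and Okada (2023).
- König and Mukherjee (2013), Mori (2023) and Park (2026) combine large deviations for occupation measures with exponentially good approximations of the intersection measure. This yields finer information, such as the shape of the conditioned occupation measures in Park's work.

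Each approach replaces a singular object by a regular one and must control the error on the exponential scale. Our proof avoids that step.

We start, as the earlier proofs do, from the moments. Let $(X,Y_t)$ stand for either $(W,\alpha([0,t]^p))$ or $(S,I_t)$. In the first case $\Gamma$ is the identity. In the second, $t$ is an integer, space integrals are sums over $\mathbb Z^d$, and time integrals are sums over $1,\dots,t$. Under $\mathbb P^{\bar x}$ the paths start from $\bar x=(x_1,\dots,x_p)$, and we write $\|\bar x\|=\max_j|x_j|$. Let $h^x_{m,t}$ be the density of the measure

$$F\mapsto\mathbb E^x\int_{[0,t]^m}F(X(s_1),\dots,X(s_m))\,ds,$$

with $h^x_{0,t}=1$. Then

$$\mathbb E^{\bar x}Y_t^m=\int\prod_{j=1}^ph^{x_j}_{m,t}(y)\,dy. \tag{1.3}$$

For walks this follows by expanding the power. For Brownian motions it is Le Gall's moment formula, which is part of the construction cited above. Since $h^x_{m,t}$ is a translate of $h^0_{m,t}$, Hölder's inequality gives

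$$(\mathbb E^{\bar x}Y_t^m)^{1/p}\le\|h^0_{m,t}\|_p. \tag{1.4}$$

Let $\operatorname{Sym}$ denote averaging over all permutations of the variables, which is a contraction on $L^p$. For $H\ge0$ on $\mathbb R^d$, on $\mathbb Z^d$ or on a torus, set

$$K_m[H](y)=\prod_{i=1}^mH(y_i-y_{i-1}),\qquad a_m(H)=\|\operatorname{Sym}K_m[H]\|_p,$$

where $y_0=0$ and $a_0=1$. Let $p_t$ be the heat kernel and $G=\int_0^\infty e^{-t}p_t\,dt$. Since $\|p_t\|_p=Ct^{-\nu}$, we have $G\in L^p$.

In the Brownian case, order the times in $h^0_{m,t}$ as $s_1\le\dots\le s_m$ and insert the factor $e^{t-s_m}\ge1$. Letting each time increment range over $(0,\infty)$ then gives

$$h^0_{m,t}\le e^t\,m!\operatorname{Sym}K_m[G]. \tag{1.5}$$

Ignoring the symmetrization gives $a_m(G)\le\|G\|_p^m$, which has the wrong exponential rate.

**Question.** Can the gain from symmetrization be computed without counting permutations?

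It can. Symmetrized tensor multiplication is commutative, and Gelfand's formula computes the growth of powers in any commutative Banach algebra.

## 2. Main results

Let $\kappa=\kappa(d,p)\in(0,\infty)$ be the least constant in the Gagliardo–Nirenberg inequality

$$\|g\|_{2p}\le\kappa\,\|\nabla g\|_2^{\nu}\,\|g\|_2^{1-\nu},\qquad g\in W^{1,2}(\mathbb R^d).$$

The following are Theorems 2.1–2.3 of Chen (2004). To compare the statements, note that $p\nu=d(p-1)/2$ and $p(1-\nu)=(2p-d(p-1))/2$.

**Theorem 2.1.** *Assume* (1.1). *Then*

$$\lim_{t\to\infty}\frac1t\log\mathbb P\{\alpha([0,1]^p)\ge t^{p\nu}\}=-\frac p2\,\kappa^{-2/\nu}.$$

**Theorem 2.2.** *Assume* (1.1), $b_n\to\infty$ *and* $b_n/n\to0$. *For every* $\lambda>0$,

$$\lim_{n\to\infty}\frac1{b_n}\log\mathbb P\{I_n\ge\lambda n^{p(1-\nu)}b_n^{p\nu}\}=-\Lambda(\lambda),\qquad \Lambda(\lambda)=\frac p2\det(\Gamma)^{1/d}\kappa^{-2/\nu}\lambda^{1/(p\nu)}.$$

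**Theorem 2.3.** *Assume* (1.1). *For both* $Y_t=\alpha([0,t]^p)$ *and* $Y_t=I_t$,

$$\limsup_{t\to\infty}\frac{Y_t}{t^{p(1-\nu)}(\log\log t)^{p\nu}}=\Big(\frac2p\Big)^{p\nu}\det(\Gamma)^{-(p-1)/2}\kappa^{2p}\qquad a.s.$$

The proofs locate the threshold at which the series

$$\Psi_t^{\bar x}(\theta)=\sum_{m\ge0}\frac{\theta^m}{m!}(\mathbb E^{\bar x}Y_t^m)^{1/p}$$

changes its growth. The threshold is expressed through

$$\rho=\kappa^2(2\nu)^\nu(1-\nu)^{1-\nu},\qquad\rho_\Gamma=\det(\Gamma)^{-1/(2q)}\rho.$$

Section 3 contains the main estimate, $\lim_m a_m(G)^{1/m}\le\rho$. Sections 4 and 5 deduce upper bounds on $\Psi$ for Brownian motions and for walks. Section 6 proves the matching lower bounds and passes to tail probabilities. Section 7 proves Theorem 2.3, and the Appendix contains two facts about Sobolev constants. A reader interested only in Theorem 2.1 can skip Sections 5 and 7 and the random walk case in Section 6.

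Several ingredients are borrowed. The series $\Psi$, the exponential weight in (1.5), the idea of Lemma 3.2 and the scheme of Sections 6 and 7 come from Chen (2004). Folding onto a torus goes back to Donsker and Varadhan (1975). The algebra in Lemma 3.1 is an $L^p$ version of the symmetric algebra of a Banach space [Leptin (1969)]; Friedland (2021) studies related powers of finite-dimensional tensors. What we believe to be new is the use of this algebra for intersection local times, together with the cutting argument in Theorem 3.3 that makes it applicable.

Apart from the construction of $\alpha$ and (1.3), we quote only general textbook theorems. No result of Chen (2004) is assumed.

## 3. Growth of symmetrized products

We use Gelfand's formula in the following form [Rudin (1991), Chapters 10 and 11]. In a commutative unital complex Banach algebra, every character $\chi$ (nonzero multiplicative linear functional) has norm at most 1, and

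$$\lim_{n\to\infty}\|a^n\|^{1/n}=\max_\chi|\chi(a)|.$$

**Lemma 3.1.** *Let $E$ be a $\sigma$-finite measure space and $u\in L^p(E^k)$. Then*

$$\lim_{n\to\infty}\|\operatorname{Sym}u^{\otimes n}\|_p^{1/n}=\sup\Big\{\Big|\int_{E^k}u\,f^{\otimes k}\Big|:\ f\in L^q(E;\mathbb C),\ \|f\|_q\le1\Big\}.$$

*Proof.* Let $\mathcal A$ be the $\ell^1$ direct sum, over $m\ge0$, of the spaces of symmetric complex functions in $L^p(E^m)$. The summand for $m=0$ is $\mathbb C$. Define $v\cdot w=\operatorname{Sym}(v\otimes w)$. This product is associative and commutative, and $\|v\cdot w\|_p\le\|v\|_p\|w\|_p$. Hence $\mathcal A$ is a commutative unital Banach algebra, in which $(\operatorname{Sym}u)^n=\operatorname{Sym}u^{\otimes n}$.

Let $\chi$ be a character. On the summand $L^p(E)$ it is integration against some $f$ with $\|f\|_q\le1$. By multiplicativity,

$$\chi(\operatorname{Sym}v)=\int v\,f^{\otimes k}$$

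whenever $v=v_1\otimes\dots\otimes v_k$. Such products span a dense subspace of $L^p(E^k)$, so the identity holds for $v=u$. Gelfand's formula now gives "$\le$". The reverse inequality is Hölder's inequality, applied with $f^{\otimes kn}$. $\square$

**Lemma 3.2.** *If $0\le H\in L^p(\mathbb R^d)$, then $a_{m+n}(H)\le a_m(H)a_n(H)$.*

*Proof.* Write $K_{m+n}(x,y)=K_m(x)K_n(y_1-x_m,\dots,y_n-x_m)$. Averaging over permutations of $y$ replaces $K_n$ by $\operatorname{Sym}K_n$, all of whose translates have norm $a_n$. Next average over permutations of $x$. By Minkowski's inequality, the result has $L^p(dy)$ norm at most $a_n\operatorname{Sym}K_m(x)$, and hence total norm at most $a_ma_n$. Full symmetrization does not increase this norm. $\square$

In particular, $a=\lim_m a_m(G)^{1/m}$ exists.

**Theorem 3.3.** $a\le\rho$.

*Proof.* *Step 1: folding.* Let $\mathbb T=\mathbb R^d/N\mathbb Z^d$, with Lebesgue measure of mass $N^d$, and let $\bar G(x)=\sum_{j\in\mathbb Z^d}G(x+Nj)$. Periodizing $\operatorname{Sym}K_m[G]$ in each variable produces $\operatorname{Sym}K_m[\bar G]$. Since $\sum c_j^p\le(\sum c_j)^p$ for $c_j\ge0$,

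$$a_m(G)\le a_m(\bar G).$$

The periodized heat kernel has integral 1 and is bounded by $C(1+t^{-d/2})$. Its $L^s(\mathbb T)$ norm is therefore at most $C'(1+t^{-(d/2)(1-1/s)})$. For $s=4p/3$ we have $(d/2)(1-1/s)<1$: this is clear for $d=2$, and the value is $15/16$ for $(d,p)=(3,2)$. Thus

$$C_N:=\|\bar G\|_{4p/3}^4<\infty.$$

*Step 2: cutting the chain into a power.* Fix $k\ge2$ and put

$$u(y)=\prod_{i=2}^k\bar G(y_i-y_{i-1}),\qquad u\in L^p(\mathbb T^k).$$

For $m=n(k+3)$, list the variables as $z^1,y^1,\dots,z^n,y^n$, with $z^j\in\mathbb T^3$ and $y^j\in\mathbb T^k$. With $y_k^0=0$,

$$K_m[\bar G]=\prod_{j=1}^nu(y^j)\,\Big[\bar G(z_1^j-y_k^{j-1})\,\bar G(z_2^j-z_1^j)\,\bar G(z_3^j-z_2^j)\,\bar G(y_1^j-z_3^j)\Big].$$

The $p$th power of the bracket, integrated over $z^j$, is a value of the fourfold convolution of $\bar G^p$. By Young's inequality this is at most $\|\bar G^p\|_{4/3}^4$. So the bracket has $L^p(dz^j)$ norm at most $C_N$, whatever the $y$ variables are.

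Let $F\ge0$ be symmetric on $\mathbb T^m$ with $\|F\|_q\le1$, and let $F'(y)$ be its $L^q$ norm in the $z$ variables. Then $F'$ is symmetric on $\mathbb T^{nk}$ and $\|F'\|_q\le1$. Hölder's inequality, first in $z$ and then in $y$, gives

$$\int FK_m[\bar G]\le C_N^n\int F'u^{\otimes n}=C_N^n\int F'\operatorname{Sym}u^{\otimes n}\le C_N^n\|\operatorname{Sym}u^{\otimes n}\|_p.$$

The supremum of the left side over $F$ is $a_m(\bar G)$. Taking $n$th roots and applying Lemma 3.1, we obtain

$$a^{k+3}\le C_N\sup_{f\ge0,\ \|f\|_q\le1}\int_{\mathbb T^k}u\,f^{\otimes k}. \tag{3.1}$$

Here we used $u\ge0$ to replace $f$ by $|f|$. By monotone convergence we may also restrict to bounded $f$.

*Step 3: the spectral radius.* Let $\rho_N$ be the least constant such that

$$\|g\|_{2p}^2\le\rho_N\big(\|g\|_2^2+\tfrac12\|\nabla g\|_2^2\big),\qquad g\in W^{1,2}(\mathbb T). \tag{3.2}$$

Let $A=(1-\frac12\Delta)^{-1/2}$ on $L^2(\mathbb T)$. Then $A^2$ is convolution with $\bar G$, and $A1=1$. For $f$ as in (3.1), the nonnegative self-adjoint operator $B=AfA$ satisfies

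$$\langle v,Bv\rangle=\int f\,|Av|^2\le\|Av\|_{2p}^2\le\rho_N\|v\|_2^2.$$

Consequently,

$$\int u\,f^{\otimes k}=\langle1,B^k1\rangle\le N^d\rho_N^k.$$

So $a^{k+3}\le C_NN^d\rho_N^k$ for every $k$, which forces $a\le\rho_N$. Lemma A.2 gives $\limsup_{N}\rho_N\le\rho$. $\square$

## 4. Upper bound in Theorem 2.1

In the Brownian case, scaling gives

$$\Psi_t^{\bar x}(\theta\beta^{1-\nu})=\Psi_{\beta t}^{\sqrt\beta\,\bar x}(\theta),\qquad\beta>0. \tag{4.1}$$

**Proposition 4.1.** *Let $Y_t=\alpha([0,t]^p)$ and $0<\theta<1/\rho$. There is $C<\infty$ such that, for all $\beta,t>0$ and all $\bar x$,*

$$\Psi_t^{\bar x}(\theta\beta^{1-\nu})\le Ce^{\beta t}. \tag{4.2}$$

*Proof.* By (4.1) we may take $\beta=1$. By (1.4) and (1.5), $\Psi_t^{\bar x}(\theta)\le e^t\sum_m\theta^ma_m(G)$. The series converges by Theorem 3.3. $\square$

In both the Brownian and the lattice case, $\Psi$ is comparable to an exponential moment. For $0<r<1$,

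$$(1-r)\Psi_t^{\bar x}(r\theta)\le\big\|e^{\theta Y_t^{1/p}}\big\|_{L^p(\mathbb P^{\bar x})}\le\Psi_t^{\bar x}(\theta). \tag{4.3}$$

Indeed, the terms of $\Psi_t^{\bar x}(\theta)$ are the $L^p$ norms of the terms of the exponential series. The right inequality is Minkowski's. The left holds because each of these terms is at most the whole exponential.

The upper bound in Theorem 2.1 follows from (4.2), (4.3) and Chebyshev's inequality. We compute the constant in Section 6, for both bounds at once.

## 5. Upper bound in Theorem 2.2

Let $p_t^\Gamma$ be the centered Gaussian density with covariance $t\Gamma$, and let $G_\Gamma=\int_0^\infty e^{-t}p_t^\Gamma\,dt$.

**Lemma 5.1.** *If $0<\theta<1/\rho_\Gamma$, then $\sum_m\theta^ma_m(H)$ is bounded uniformly over $H\ge0$ in some $L^p$ neighborhood of $G_\Gamma$.*

*Proof.* A linear substitution gives $a_m(G_\Gamma)=\det(\Gamma)^{-m/(2q)}a_m(G)$. By Theorem 3.3, there is $k$ with $\theta^ka_k(G_\Gamma)<1/2$. As a function of the increments, $K_k[H]$ is $H^{\otimes k}$, so $a_k$ is continuous on $L^p$. Hence $\theta^ka_k(H)\le1/2$ near $G_\Gamma$. For such $H$, Lemma 3.2 bounds the series by $2\sum_{i<k}(\theta\|H\|_p)^i$. $\square$

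Write $P^i(x)=\mathbb P\{S(i)=x\}$ and $\bar P^i=\frac12(P^{i-1}+P^i)$, with $P^{-1}=0$. The local limit theorem states that

$$\sup_{x\in\mathbb Z^d}\big|i^{d/2}\bar P^i(x)-p_1^\Gamma(x/\sqrt i)\big|\to0\qquad(i\to\infty). \tag{5.1}$$

For walks of period 1 this is Spitzer (1976), P7.9. By symmetry, the only other possible period is 2. In that case one applies the same result to $S(2i)$ on its sublattice of index 2, and reaches odd times by one more step.

For $0<\beta\le1$, put $\ell=\beta^{-1/2}$ and $Q_\beta=\sum_{i\ge0}e^{-\beta i}P^i$.

**Lemma 5.2.** *As $\beta\to0$, $\ \ell^{d-2}Q_\beta(\lfloor\ell\,\cdot\rfloor)\to G_\Gamma$ in $L^p(\mathbb R^d)$.*

*Proof.* Set $\pi_{\beta,t}(x)=\ell^d\bar P^{\lfloor t/\beta\rfloor}(\lfloor\ell x\rfloor)$. These functions have integral at most 1, with equality when $\beta\le t$. By (5.1), they are bounded by $Ct^{-d/2}$ and converge pointwise to $p_t^\Gamma$.

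Scheffé's lemma gives convergence in $L^1$, and boundedness upgrades it to $L^p$. Also $\|\pi_{\beta,t}\|_p\le C't^{-\nu}$. Since $\nu<1$, dominated convergence applies to the $L^p$-valued integral

$$\int_0^\infty e^{-\beta\lfloor t/\beta\rfloor}\pi_{\beta,t}\,dt=\frac{1+e^{-\beta}}2\,\ell^{d-2}Q_\beta(\lfloor\ell\,\cdot\rfloor).\qquad\square$$

**Proposition 5.3.** *Let $Y_t=I_t$ and $0<\theta<1/\rho_\Gamma$. There is $C<\infty$ such that* (4.2) *holds for all sufficiently small $\beta$, all $t$ and all $\bar x$.*

*Proof.* Order the times as in (1.5), now inserting $e^{\beta(t-s_m)}$. Ties only cause overcounting, so

$$h^0_{m,t}\le e^{\beta t}m!\operatorname{Sym}K_m[Q_\beta].$$

Define

$$H_\beta(x)=\max_{\omega\in\{0,1\}^d}\ell^{d-2}Q_\beta(\lfloor\ell x\rfloor+\omega).$$

By Lemma 5.2 and continuity of translations, $H_\beta\to G_\Gamma$ in $L^p$. Moreover, $\ell^{d-2}Q_\beta(\lfloor\ell x\rfloor-\lfloor\ell y\rfloor)\le H_\beta(x-y)$. Integrating over cubes of side $1/\ell$ and using $\ell^{d-2-d/p}=\beta^{1-\nu}$, we get

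$$\beta^{(1-\nu)m}a_m(Q_\beta)\le a_m(H_\beta).$$

By (1.4), $\Psi_t^{\bar x}(\theta\beta^{1-\nu})\le e^{\beta t}\sum_m\theta^ma_m(H_\beta)$. Lemma 5.1 completes the proof. $\square$

## 6. Lower bounds

With Section 7 in mind, we let the starting points vary.

**Theorem 6.1.** *Let $b_n\to\infty$, $b_n/t_n\to0$ and $\|\bar x_n\|\le\sqrt{t_n/b_n}$. In both cases, for every $\lambda>0$,*

$$\lim_{n\to\infty}\frac1{b_n}\log\mathbb P^{\bar x_n}\{Y_{t_n}\ge\lambda t_n^{p(1-\nu)}b_n^{p\nu}\}=-\Lambda(\lambda).$$

Theorem 2.2 is the case $t_n=n$, $\bar x_n=0$. Theorem 2.1 follows from (1.2) by taking $\lambda=1$, $\bar x_n=0$ and $t_n=b_n^2$, with $b_n\to\infty$ arbitrary. The remaining ingredient is the counterpart of (4.2).

**Proposition 6.2.** *Let $\theta>1/\rho_\Gamma$ and $R>0$. In both cases there is $c>0$ such that, for all sufficiently small $\beta$,*

$$\Psi_t^{\bar x}(\theta\beta^{1-\nu})\ge ce^{\beta t}\qquad\text{whenever }t\ge2/\beta\text{ and }\|\bar x\|\le R\beta^{-1/2}.$$

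*Proof.* By Lemma A.1 and density, there is $g\in C_c^\infty(\mathbb R^d)$ with $0\le g\le1$ and

$$\eta:=\frac{\theta\|g\|_{2p}^2-\frac12\int\langle\nabla g,\Gamma\nabla g\rangle}{\|g\|_2^2}>1.$$

Suppose that $w\ge0$ satisfies $h^{x_j}_{m,t}\ge\int w(z)h^z_{m,t'}\,dz$ for all $j$ and all $m\ge0$. By (1.3), $(\mathbb E^{\bar x}Y_t^m)^{1/p}$ is at least the $L^p$ norm of this common minorant. Test the minorant against $f^{\otimes m}$, where $f\ge0$ and $\|f\|_q=1$, and sum over $m$. For every $\vartheta>0$, this gives

$$\Psi_t^{\bar x}(\vartheta)\ge\int w(z)\,\mathbb E^z\exp\Big\{\vartheta\int_0^{t'}f(X(s))\,ds\Big\}\,dz. \tag{6.1}$$

*Brownian motions.* By (4.1), take $\beta=1$. For $|x|\le R$ we have $p_1(z-x)\ge cg(z)$. Discarding the first unit of time, the Markov property allows the choice $w=cg$, $t'=t-1$.

Let $f=(g/\|g\|_{2p})^{2(p-1)}$, so that $\|f\|_q=1$ and $\int fg^2=\|g\|_{2p}^2$. Apply the Feynman–Kac formula and $g\le1$, and then Jensen's inequality for the spectral measure of $\frac12\Delta+\theta f$:

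$$\Psi_t^{\bar x}(\theta)\ge c\,\big\langle g,e^{(t-1)(\frac12\Delta+\theta f)}g\big\rangle\ge c\,\|g\|_2^2\,e^{\eta(t-1)}\ge c'e^t.$$

*Random walks.* Put $\ell=\beta^{-1/2}$ and $u(z)=g(z/\ell)$ for $z\in\mathbb Z^d$. Choose $r\in\{\lceil\ell^2\rceil,\lceil\ell^2\rceil+1\}$ so that $t'=t-r$ is even. For small $\beta$, $r\le2/\beta\le t$.

By (5.1), $\bar P^r(z-x)\ge c\ell^{-d}u(z)$ for $|x|\le R\ell$. The Markov property at times $r-1$ and $r$ therefore allows the choice $w=c\ell^{-d}u$.

Let $f=(u/\|u\|_{2p})^{2(p-1)}$, with lattice norms, and $V=\theta\beta^{1-\nu}f$. Let $P$ be the transition operator and $T=Pe^V$. The expectation in (6.1), with $\vartheta=\theta\beta^{1-\nu}$, equals $T^{t'}1(z)$. The operator $T$ preserves positivity and is self-adjoint in $\ell^2(\mathbb Z^d,e^V)$. Replace $1$ by $e^{-V}u\le1$ and apply Jensen's inequality for the spectral measure of $T$, using that $t'$ is even:

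$$\Psi_t^{\bar x}(\theta\beta^{1-\nu})\ge c\ell^{-d}\langle u,T^{t'}e^{-V}u\rangle\ge c\ell^{-d}\langle u,e^{-V}u\rangle\left(\frac{\langle u,Pu\rangle}{\langle u,e^{-V}u\rangle}\right)^{t'}. \tag{6.2}$$

Riemann sums give $\|u\|_2^2\sim\ell^d\|g\|_2^2$, $\max V=O(\ell^{-2})$, and

$$\|u\|_2^2-\langle u,e^{-V}u\rangle=\ell^{d-2}\big(\theta\|g\|_{2p}^2+o(1)\big),$$

$$\|u\|_2^2-\langle u,Pu\rangle=\tfrac12\,\mathbb E\sum_z\big(u(z+S(1))-u(z)\big)^2=\ell^{d-2}\Big(\tfrac12\int\langle\nabla g,\Gamma\nabla g\rangle+o(1)\Big).$$

In the last line dominated convergence applies, because the sum is at most $C\ell^{d-2}|S(1)|^2$. The ratio in (6.2) is thus $1+\beta(\eta+o(1))$, which exceeds $e^\beta$ for small $\beta$. The prefactor is bounded away from zero, and $\beta t'\ge\beta t-2$. $\square$

*Proof of Theorem 6.1.* Fix $\theta,s>0$ and put $\beta=sb_n/t_n$. Then

$$\theta(b_n/t_n)^{1-\nu}=(\theta s^{\nu-1})\beta^{1-\nu},\qquad\beta t_n=sb_n,\qquad\|\bar x_n\|\le\sqrt s\,\beta^{-1/2}.$$

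Use Proposition 4.1 or 5.3 when $s>(\rho_\Gamma\theta)^{1/(1-\nu)}$, and Proposition 6.2 when $s$ is smaller than this value. Together they give

$$\lim_{n\to\infty}\frac1{b_n}\log\Psi_{t_n}^{\bar x_n}\big(\theta(b_n/t_n)^{1-\nu}\big)=(\rho_\Gamma\theta)^{1/(1-\nu)}.$$

Let $Z_n=\varepsilon\,(b_n/t_n)^{1-\nu}Y_{t_n}^{1/p}$, where $\varepsilon$ is an independent fair sign. By (4.3), with $r\uparrow1$, and the bounds $\frac12e^{|z|}\le\cosh z\le e^{|z|}$,

$$\lim_{n\to\infty}\frac1{b_n}\log\mathbb E^{\bar x_n}e^{\theta Z_n}=L(\theta):=p\,(\rho_\Gamma|\theta|/p)^{1/(1-\nu)},\qquad\theta\in\mathbb R.$$

The function $L$ is finite and differentiable on $\mathbb R$. By the Gärtner–Ellis theorem [Dembo and Zeitouni (1998), Theorem 2.3.6], $Z_n/b_n$ therefore satisfies the large deviation principle with speed $b_n$ and rate

$$\sup_\theta\{\theta z-L(\theta)\}=p\nu(1-\nu)^{(1-\nu)/\nu}\Big(\frac{|z|}{\rho_\Gamma}\Big)^{1/\nu}=\Lambda(|z|^p).$$

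This rate is continuous and increasing in $|z|$. Apply the principle to $[\lambda^{1/p},\infty)$. The probability of $\{Z_n\ge\lambda^{1/p}b_n\}$ is half of the probability in the theorem. $\square$

## 7. The law of the iterated logarithm

Put $\varphi(t)=t^{p(1-\nu)}(\log\log t)^{p\nu}$. The constant in Theorem 2.3 is the solution $\lambda_*$ of $\Lambda(\lambda_*)=1$.

Let $\lambda>\lambda_*$, $\gamma>1$ and $t_k=\lfloor\gamma^k\rfloor$. Theorem 6.1, with $b_k=\log\log t_k\sim\log k$, gives

$$\mathbb P\{Y_{t_k}\ge\lambda\varphi(t_k)\}=k^{-\Lambda(\lambda)+o(1)},$$

which is summable. By the Borel–Cantelli lemma and monotonicity of $Y$, almost surely $\limsup_t Y_t/\varphi(t)\le\lambda\gamma^{p(1-\nu)}$. Let $\lambda\downarrow\lambda_*$ and $\gamma\downarrow1$.

Now let $0<\lambda<\lambda_*$. Take $t_k=k^{3k}$, $s_k=t_{k+1}-t_k$ and $b_k=\log\log s_k\sim\log k$. Write $\bar X=(X_1,\dots,X_p)$, with natural filtration $(\mathcal F_t)$. By Chebyshev's inequality,

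$$\mathbb P\{\|\bar X(t_k)\|^2>s_k/b_k\}=O(k^{-3}\log k).$$

So almost surely $\|\bar X(t_k)\|\le\sqrt{s_k/b_k}$ for all large $k$.

Let $A_k\in\mathcal F_{t_{k+1}}$ be the event that the intersection local time accumulated on $(t_k,t_{k+1}]^p$ is at least $\lambda\varphi(s_k)$. Theorem 6.1 holds along every admissible sequence of starting points, and hence uniformly over them. By the Markov property, almost surely for all large $k$,

$$\mathbb P(A_k\mid\mathcal F_{t_k})=\mathbb P^{\bar X(t_k)}\{Y_{s_k}\ge\lambda\varphi(s_k)\}\ge1/k.$$

These conditional probabilities have infinite sum, so infinitely many $A_k$ occur almost surely, by Lévy's extension of the Borel–Cantelli lemma [Breiman (1992), Corollary 5.29]. On $A_k$ we have $Y_{t_{k+1}}\ge\lambda\varphi(s_k)$, and $\varphi(s_k)\sim\varphi(t_{k+1})$. Letting $\lambda\uparrow\lambda_*$ proves Theorem 2.3. $\square$

## APPENDIX

**Lemma A.1.** *We have*

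$$\sup_{0\ne g\in W^{1,2}(\mathbb R^d)}\frac{\|g\|_{2p}^2}{\|g\|_2^2+\frac12\int\langle\nabla g,\Gamma\nabla g\rangle}=\rho_\Gamma,$$

*and the supremum may be restricted to $g\ge0$.*

*Proof.* Replacing $g$ by $|g|$ leaves the quotient unchanged. The substitution $x\mapsto\Gamma^{-1/2}x$ extracts the factor $\det(\Gamma)^{-1/(2q)}$, so we may assume that $\Gamma$ is the identity. The dilation $g\mapsto s^{d/(2p)}g(s\,\cdot)$ preserves the numerator and turns the denominator into

$$s^{-2\nu}\|g\|_2^2+\tfrac12s^{2-2\nu}\|\nabla g\|_2^2.$$

The minimum of this over $s>0$ is

$$\Big(\frac{\|g\|_2^2}{1-\nu}\Big)^{1-\nu}\Big(\frac{\|\nabla g\|_2^2}{2\nu}\Big)^\nu.$$

The claim now follows from the definition of $\kappa$. $\square$

**Lemma A.2.** *The constants in* (3.2) *are finite and satisfy $\limsup_{N\to\infty}\rho_N\le\rho$.*

*Proof.* Write $\mathcal E(g)=\int(g^2+\frac12|\nabla g|^2)$, with a subscript $\mathbb T$ when the integral is over the torus. Choose $\phi\in C_c^\infty(\mathbb R^d)$ equal to 1 on $[0,1]^d$, and put $\phi_y(x)=\phi((x-y)/N)$. For smooth $N$-periodic $g$, Lemma A.1 gives

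$$\|g\|_{L^{2p}(\mathbb T)}^2\le\|g\phi_y\|_{2p}^2\le\rho\,\mathcal E(g\phi_y).$$

Average over $y\in[0,N]^d$. The cross term in $|\nabla(g\phi_y)|^2$ disappears because $\int\phi\nabla\phi=0$. Thus the average of $\mathcal E(g\phi_y)$ is

$$\|\phi\|_2^2\,\mathcal E_{\mathbb T}(g)+\frac{\|\nabla\phi\|_2^2}{2N^2}\|g\|_{L^2(\mathbb T)}^2.$$

By density, $\rho_N\le\rho\big(\|\phi\|_2^2+\|\nabla\phi\|_2^2/(2N^2)\big)$. Let $N\to\infty$, and then choose $\phi$ with $\|\phi\|_2$ arbitrarily close to 1. $\square$
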